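# On link-free estimation of multiple index models at the message passing limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian multiple index model when the sample size $n$ is proportional to the dimension $p$. The benchmark for efficient estimation in this regime is the state evolution of Bayes approximate message passing (AMP). That algorithm is given the link function and a small amount of side information about the indices. We prove that neither is needed. One polynomial time algorithm, which receives only the data and the number of indices, attains the state evolution limit for every link, apart from sampling ratios at which the limit jumps. This covers links whose directions can only be learned in several stages, for which the result appears to be new even when the link is known. The algorithm screens $\mathbb R^p$ down to a subspace whose dimension is a small fraction of $n$, and then applies a sliced inverse regression step inside that subspace. No sparsity is assumed.

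*Keywords:* dimension reduction, sliced inverse regression, approximate message passing, screening.

## 1. Introduction.

In a multiple index model, a response $y$ depends on $x\in\mathbb R^p$ only through $U^\top x$, where $U$ has $d\ll p$ columns. Sliced inverse regression (SIR; Li, 1991) and its second moment analogue (Cook and Weisberg, 1991) estimate $col(U)$ without knowing the link. Lin, Zhao and Liu (2018) showed that SIR is consistent exactly when $p/n\to0$. For larger $p$ and sparse indices, they restored consistency by screening the predictors before applying SIR.

When $n/p$ tends to a constant, the question becomes how much of $col(U)$ can be recovered. Among general first order methods, the best accuracy is that of Bayes AMP (Celentano, Montanari and Wu, 2020; Montanari and Wu, 2024). Troiani et al. (2025) worked out this benchmark for multiple index models. They found that it can pass through several transitions, since learning one direction may unlock others.

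The benchmark relies on two oracles. The first is side information, without which AMP can stall at an unstable fixed point. For a single index, a spectral initialization removes this need (Mondelli and Montanari, 2019; Lu and Li, 2020; Mondelli and Venkataramanan, 2021). For phase retrieval, so does a random initialization (Chen, Shen and Xu, 2026). For several indices, Defilippis et al. (2025), Kovačević, Zhang and Mondelli (2025) and Krzakala, Mergny and Piccolo (2026) study spectral methods that reach the weak recovery threshold. These results concern the first transition, and not the later ones or the final accuracy.

The second oracle is the link, from which all the optimal methods above are built. Kamilov et al. (2014) adapt to a parametric family of links, and Sawaya, Uematsu and Imaizumi (2024) estimate the link of a single index model. Damian, Lee and Bruna (2025) obtain the optimal order of the sample size without knowing the link, but not the optimal constant.

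To our knowledge, it has remained open whether the full benchmark can be attained without these oracles. We prove that it can, for every fixed $d$ and every link.

Our starting point is the two-stage idea of Lin, Zhao and Liu (2018): a sliced estimator needs only a working dimension that is small compared with the sample size. Their screening uses sparsity. We screen with the linearization of AMP at an unstable fixed point. After $s$ steps, it multiplies the signal by $\varrho^s$, for some $\varrho>1$, and a random vector by only $\varrho^{s/2}$. The amplified signal therefore lies near a computable subspace of dimension $O(\varrho^{-s}p)$, where a small reserved sample can find it. A second inverse regression step turns this estimate into side information whose noise is independent of the main sample, and AMP is restarted. No control of spectral edges is required.

Several ingredients are borrowed. Linearized message passing as a spectral method goes back to Krzakala et al. (2013), and Hopkins and Steurer (2017) use held-out data to round a weak estimate. We enumerate candidate procedures as in Levin (1973), and combine them through Hermite tensors as in Damian, Lee and Bruna (2025).

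Section 2 defines the model and the benchmark. Section 3 states the main theorem, Section 4 gives the algorithm, and Section 5 concludes. The proofs are in the appendices.

## 2. Preliminaries and notations.

### 2.1. The model and its state evolution

We observe $n$ independent copies of $(x,y)$, with $y\in\mathbb R$, under two conditions.

- **(A1) Gaussian design:** $x\sim N(0,I_p)$.
- **(A2) Fixed link:** given $x$, the response has law $\mathsf P(\cdot\mid z)$, where $z=U^\top x$ and $U\in\mathbb R^{p\times d}$ has orthonormal columns. Neither $d$ nor the Markov kernel $\mathsf P$ depends on $p$.

The kernel is otherwise arbitrary. It may be discontinuous or noiseless.

For $0\preceq Q\preceq I_d$, let $\pi_Q$ be the law of $(z,y,\omega)$, where $\omega=Qz+(Q-Q^2)^{1/2}\zeta$ and $\zeta$ is an independent standard normal vector. Thus $\omega\sim N(0,Q)$ is independent of $z-\omega$. With $^+$ denoting the pseudo-inverse, put
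$$g_Q=\mathbb E\big[(I-Q)^+(z-\omega)\mid y,\omega\big],\qquad F(Q)=\mathbb E[g_Qg_Q^\top],\qquad \Psi(\Gamma)=I-(I+\Gamma)^{-1}.$$
The *state evolution* with sampling ratio $\alpha$ and side information $\Lambda\succeq0$ is
$$\Gamma_0=\Lambda,\qquad Q_t=\Psi(\Gamma_t),\qquad \Gamma_{t+1}=\Lambda+\alpha F(Q_t).\tag{2.1}$$
The matrix $Q_t$ is the limiting overlap of Bayes AMP with $U$ after $t$ steps. By Lemma 3 it increases with $t$ and with $\Lambda$, so we may define the benchmark
$$Q^*(\alpha)=\lim_{\lambda\downarrow0}\ \lim_{t\to\infty}Q_t\qquad\text{for }\Lambda=\lambda I.$$

### 2.2. Further notations

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $P_W$ for the projection onto $col(W)$. Limits of random quantities are in probability as $p\to\infty$. Constants denoted by $C$ do not depend on $p$.

The *slices* $I_1,I_2,\dots$ are the intervals with rational endpoints. A *basic function* is $1\{y\in I_h\}\cos(\tau^\top b)$ or $1\{y\in I_h\}\sin(\tau^\top b)$, with $\tau$ rational. A *sliced function* of $(y,b)$ is a finite linear combination of basic functions, possibly with vector or matrix coefficients.

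## 3. Attaining the state evolution limit.

**Theorem 1.** *Assume (A1), (A2) and $\liminf n/p>\alpha>0$. Algorithm 1 below receives only the data and $d$, and uses $O(p^3\log^2p)$ operations. It returns a $d$-dimensional subspace $\widehat U$ such that, for every $u\in col(Q^*(\alpha))$,*
$$|P_{\widehat U}Uu|^2\ \ge\ u^\top Q^*(\alpha)u-o_P(1).$$
*In particular,*
$$|P_{\widehat U}-P_U|^2\le 2\big(d-\operatorname{tr}Q^*(\alpha)\big)+o_P(1).$$

Operations are counted in real arithmetic. Elementary functions and Gaussian draws have unit cost, and an eigendecomposition has cubic cost.

**Remark 1.** The algorithm does not depend on $\alpha$. If $n/p\to\alpha_0$, it therefore attains the left limit of $Q^*$ at $\alpha_0$. By monotonicity, this equals $Q^*(\alpha_0)$ for all but countably many $\alpha_0$.

**Remark 2.** Let $d=1$ and $\mathbb E[z\mid y]=0$. Lemma 4 gives $F(q)=q\,\mathbb E(\mathbb E[z^2\mid y]-1)^2+o(q)$. Hence $Q^*(\alpha)>0$ once $\alpha>1/\mathbb E(\mathbb E[z^2\mid y]-1)^2$. This is the threshold of Mondelli and Montanari (2019), now reached without the link.

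**Remark 3.** For $y=z_1^2+\operatorname{sign}(z_1z_2z_3)$, the first two moments of $z$ given $y$ reveal only $z_1$. After $z_1$ is partly learned, AMP reaches a second fixed point, which it cannot leave without side information about $(z_2,z_3)$. Theorem 1 covers every such transition.

The proof builds up side information one direction at a time. Fix rational numbers $\alpha_1>\alpha$ and $\delta>0$ with $\alpha_1+2d\delta<\liminf n/p$. For $A\in\mathbb R^{d\times j}$ of rank $j$, where $0\le j\le d$, the ideal side information is
$$S=UA+p^{-1/2}N,\tag{3.1}$$
with $N$ a standard Gaussian $p\times j$ matrix.

Let $V=col(A)$, $K=V^\perp$ and $\kappa=d-j$. We write $z_V$, $z_K$ and $U_K$ for the corresponding parts of $z$ and $U$, and identify $K$ with $\mathbb R^\kappa$. From now on, $Q_t$ and $\Gamma_t$ denote (2.1) with ratio $\alpha_1$ and $\Lambda=AA^\top$, and $Q_\infty=\lim Q_t$.

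If $\mathbb E[z_K\mid y,z_V]=0$, induction on $t$ shows that $F(Q_t)$ vanishes on $K$ and $col(Q_t)=V$. In that situation define, under $\pi_{Q_t}$,
$$G_t=\mathbb E[z_Kz_K^\top-I\mid y,\omega],\qquad L_t(M)=\alpha_1\mathbb E[G_tMG_t].$$
The map $L_t$ acts on $\kappa\times\kappa$ matrices with the Frobenius norm. Every $A$ falls into one of three cases.

- **(a)** $\mathbb E[z_K\mid y,z_V]\ne0$.
- **(b)** $\mathbb E[z_K\mid y,z_V]=0$, and $\|L_t\|>1$ for some $t$.
- **(c)** $\mathbb E[z_K\mid y,z_V]=0$, and $\|L_t\|\le1$ for all $t$. This includes $j=d$.

In the last case, no further side information is needed.

**Theorem 2.** *In case (c), $Q^*(\alpha)\preceq Q_\infty$. Moreover, $Q^*(\alpha)u=0$ whenever $u^\top g_{Q_t}=0$ for all $t$.*

## 4. Screening without sparsity.

A *scheme* divides its data into a main sample $(X,y)$ of size $\lfloor\alpha_1p\rfloor$ and $2d$ batches of size $n'=\lfloor\delta p\rfloor$. It maintains a matrix $\widehat S$, initially empty, and performs rounds of the following form.

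1. **Message passing.** Run finitely many steps of the recursion (D.1) on the main sample, with sliced functions and with $\widehat S$ in place of $S$. This gives $W\in\mathbb R^{p\times d}$ and fields $\omega_i\in\mathbb R^d$, one for each observation. Either output $WE$ for a fixed matrix $E$ and stop, or continue.

2. **Screening.** Take a symmetric matrix-valued sliced function $G$ and a matrix $\bar G$. For $Y_0\in\mathbb R^{p\times\kappa}$ and $\Phi_{-1}=0$, iterate
$$B_s=XY_s-\Phi_{s-1},\qquad \Phi_{s,i}=G(y_i,\omega_i)B_{s,i},\qquad Y_{s+1}=p^{-1}X^\top\Phi_s-\alpha_1Y_s\bar G,\tag{4.1}$$
where the index $i$ denotes a row, written as a column vector. For a fixed $s$, form the linear map $Y_0\mapsto Y_s$. Keep its left singular vectors whose singular values exceed a threshold. These are $p\times\kappa$ matrices; let $\Pi$ project onto the span of all their columns.

3. **Inverse regression after screening.** For a basic function $e$, compute on a fresh batch
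$$\widehat\Omega=\frac1{n'}\sum_ie(y_i,\widehat S^\top x_i)\,\Pi(x_ix_i^\top-I)\Pi.$$
Take the $2d$ eigenvectors with the largest absolute eigenvalues. Let $v$ range over a finite net of a ball in their span.

4. **Recycling.** On another fresh batch, put $e_i=e(y_i,\widehat S^\top x_i)$ and $\varphi_i=e_i\,v^\top x_i$. Steps 2 and 3 may be skipped, in which case $\varphi_i=e_i$ and $v=0$. Let $\bar e$ and $\hat\sigma^2$ be the averages of $e_i$ and $\varphi_i^2$. With a constant $\sigma$ and a fresh $\xi\sim N(0,I_p)$, compute
$$r=\frac1{n'}\sum_i\varphi_ix_i-\bar e\,v+\sqrt{\frac{(\sigma^2-\hat\sigma^2)_+}{n'}}\ \xi,\qquad \hat s=\frac{\sqrt\delta}{\sigma}\,(r-\widehat Sb),$$
where $b$ ranges over a finite net. For each resulting $\hat s$, continue from $[\widehat S,\hat s]$ with finitely many choices of the next round.

All parameters, including $\alpha_1$ and $\delta$, are rational and form part of the description of the scheme. There are thus countably many schemes, and we fix an enumeration of them. Each uses $O(p^3)$ operations and outputs a bounded number of vectors.

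The next result says that a round makes progress in cases (a) and (b). Call $(\widehat S,N)$ *admissible* if $N$ is standard Gaussian and independent of the main sample, and if $\widehat S$, $N$ and the main sample are jointly independent of the unused batches. The matrix $\widehat S$ may depend on the main sample in any way.

**Theorem 3.** *In cases (a) and (b), there is a compact set $\mathcal K\subset\mathbb R^d\setminus V$ with the following property. For each $\eta'>0$ there are $\eta>0$ and a round such that, for every admissible $(\widehat S,N)$,*
$$\mathbb P\big(|\widehat S-S|\le\eta,\ \ |\hat s-Ua-p^{-1/2}N'|>\eta'\big)\to0.$$
*Here $\hat s$ is a suitably selected vector produced by the round, $a\in\mathcal K$ is random, and $([\widehat S,\hat s],[N,N'])$ is admissible.*

The link determines which scheme succeeds, so we run many schemes and combine their outputs. Let $\mathrm{He}_k$ be the Hermite tensor, defined by $e^{\tau^\top w-|\tau|^2/2}=\sum_k\langle\mathrm{He}_k(w),\tau^{\otimes k}\rangle/k!$.

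> **Algorithm 1.**
>
> 1. Reserve the last $\lfloor\sqrt p\rfloor$ observations. Run the first $\lfloor\log p\rfloor$ schemes on the rest. Abandon any scheme that runs out of data, exceeds $p^3\log p$ operations, or outputs more than $\log p$ vectors.
> 2. Let $T\in\mathbb R^{p\times D}$ be an orthonormal basis of the span of all outputs, padded if necessary so that $D\ge d$.
> 3. For $1\le h,k\le\lfloor\log\log p\rfloor$, average $1\{y\in I_h\}\mathrm{He}_k(T^\top x)$ over the reserved observations. Unfold the average into a $D\times D^{k-1}$ matrix $\hat\mu_{hk}$.
> 4. Return the image under $T$ of the top $d$ eigenspace of $\widehat\Xi=\sum_{h,k}\hat\mu_{hk}\hat\mu_{hk}^\top$.

## 5. Conclusion.

In Gaussian multiple index models, the accuracy of Bayes AMP with vanishing side information can be attained in polynomial time from the data alone. Slicing removes the need for the link, and screening followed by inverse regression removes the need for side information.

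The result is asymptotic. The enumeration of schemes gives no useful rate, and we do not propose it for practical use. We also do not prove that $Q^*$ is a barrier for all polynomial time algorithms. Finite sample bounds and unknown predictor covariances remain to be studied.

# Appendices

## A. The key lemma.

**Lemma 1.** *In case (b), there are a constant $C_1$ and a vector $c\in K$ with*
$$\mathbb E[(c^\top z_K)^2-|c|^2\mid y,z_V]\ne0\tag{A.1}$$
*for which the following holds. For each $\iota\in(0,1)$ there are $\eta>0$ and a choice of Steps 1 and 2 such that, outside an event of vanishing probability, $|\widehat S-S|\le\eta$ implies that $\operatorname{rank}\Pi\le\iota^2n'$ and that some $v_0\in\mathbb R^p$ satisfies*
$$|v_0|\le C_1,\qquad |(I-\Pi)v_0|\le\iota,\qquad |U^\top v_0-c|\le\iota,\qquad |S^\top v_0|\le\iota.$$

### A.1. Choice of the weights

Fix $t$ with $\|L_t\|>1$. Let $\mathcal E$ be the span of finitely many basic functions that are linearly independent in $L^2(\pi_{Q_t})$. Let $G$ be the entrywise projection of $z_Kz_K^\top-I$ onto $\mathcal E$ in $L^2(\pi_Q)$. Its coefficients are continuous in $Q$ at $Q_t$.

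By Lemmas 2 and 7, we can choose $\mathcal E$, and then a run of Step 1 calibrated at some $Q$ near $Q_t$, so that
$$L(M)=\alpha_1\mathbb E[GMG]=\alpha_1\mathbb E[(z_Kz_K^\top-I)MG]$$
has norm $\varrho>1$. The second equality holds because the entries of $G$ lie in $\mathcal E$.

The map $L$ is self-adjoint, so $L(M)=\pm\varrho M$ for some $M$ with $|M|=1$. Since $\mathbb E\operatorname{tr}(M^\top GMG)\ne0$, the symmetric matrix $M^\top GM$ is not almost surely zero. Choose a unit vector $w$ such that $c=Mw$ satisfies $c^\top Gc\not\equiv0$. Under $\pi_Q$, the field $\omega$ is a function of $z_V$ and independent noise, so (A.1) follows.

### A.2. Growth of signal and noise

First use the exact $S$ and exact coefficients, with $\bar G=\mathbb E G$. Write (4.1) as $Y_s=J_sY_0$. We consider two inputs: $Y_0=U_KM$, and $Y_0=p^{-1/2}N''$ for a fresh standard Gaussian matrix $N''$. They are used only in the analysis.

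We claim that, for either input, (4.1) continues the recursion (D.1), that $U^\top Y_s$ has a limit $M_s$ supported on the rows in $K$, and that the limiting field is
$$b_s=M_s^\top z_K+\tilde b_s,\qquad \tilde b_s\sim N(0,\Sigma_s),$$
with $\tilde b_s$ independent of $z$, $y$ and all the fields of Step 1.

This holds for $s=0$. Suppose that it holds for $s$. The fields of Step 1 are functions of $z_V$ and independent noise, and $\mathbb E[z_K\mid y,z_V]=0$. Hence $b_s$ has mean zero given $y$, $z_V$ and those fields. For $f=G(y,\omega)b_s$, this has three consequences.

- We have $\mathbb E[\partial f/\partial\omega]=0$, so the only correction term in (D.1) is the one in (4.1).
- We have $\mathbb E[z_Vf^\top]=0$, so $Y_{s+1}$ has no limiting overlap with $V$.
- The function $f$ is uncorrelated with every function used in Step 1, so $\tilde b_{s+1}$ is independent of the fields of Step 1.

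This proves the claim. Lemma 5 now gives
$$M_{s+1}=L(M_s),\qquad \Sigma_{s+1}=L(\Sigma_s)+\alpha_1\mathbb E[GM_s^\top z_Kz_K^\top M_sG].$$

For the Gaussian input, $M_s=0$ and $\Sigma_0=I$. Therefore
$$p^{-1}|J_sN''|^2\to\operatorname{tr}\Sigma_s\le\kappa\varrho^s.\tag{A.2}$$

For the signal input, $M_s=(\pm\varrho)^sM$, $\Sigma_0=0$ and $|\Sigma_{s+1}|\le\varrho|\Sigma_s|+C\varrho^{2s}$. Since $\varrho>1$, we get $|\Sigma_s|\le C\varrho^{2s}$ with $C$ independent of $s$. Thus $\bar v=(\pm\varrho)^{-s}J_s(U_KM)w$ satisfies
$$|\bar v|\le C+o_P(1),\qquad U^\top\bar v\to c,\qquad S^\top\bar v\to0,\tag{A.3}$$
again with $C$ independent of $s$.

### A.3. The screened space

Let $\widehat J_s$ be the map computed from $\widehat S$ with rational approximations of the coefficients. Put $v_0=(\pm\varrho)^{-s}\widehat J_s(U_KM)w$. Given $s$ and $\iota$, Lemma 6 lets us choose $\eta$ and the approximations so that, on $\{|\widehat S-S|\le\eta\}$ and outside an event of vanishing probability,
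$$|v_0-\bar v|\le\frac{\iota}{2(2+\|A\|)},\qquad |\widehat J_sN''|^2\le(\kappa\varrho^s+1)p.$$
Together with (A.3), this gives the required bounds on $|v_0|$, $U^\top v_0$ and $S^\top v_0$.

Given $\widehat S$, $N$ and the main sample, $|\widehat J_sN''|^2$ has mean $|\widehat J_s|^2$ and second moment at most $3|\widehat J_s|^4$. By the Paley–Zygmund inequality, it is at least $|\widehat J_s|^2/2$ with conditional probability at least $1/12$. So, outside a further event of vanishing probability,
$$|\widehat J_s|^2\le2(\kappa\varrho^s+1)p.$$

Choose a rational threshold between $\iota\varrho^s/2$ and $\iota\varrho^s$. Counting the singular values above it gives
$$\operatorname{rank}\Pi\le\frac{8\kappa(\kappa\varrho^s+1)\,p}{\iota^2\varrho^{2s}},$$
which is at most $\iota^2n'$ if $s$ was chosen large enough. The discarded singular values contribute a matrix of norm at most $\iota\varrho^s$ to $\widehat J_s(U_KM)$. Hence $|(I-\Pi)v_0|\le\iota$. ∎

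## B. Proofs of theorems in Section 3.

### B.1. Proof of Theorem 1

Write $Q^*=Q^*(\alpha)$, and let $P_*$ project onto $col(Q^*)$. Let $\mathsf T_{hk}$ be the $d\times d^{k-1}$ unfolding of $\mathbb E[1\{y\in I_h\}\mathrm{He}_k(z)]$, and put
$$\mathcal N_m(Q)=\sum_{1\le h,k\le m}\mathsf T_{hk}\,Q^{\otimes(k-1)}\,\mathsf T_{hk}^\top.$$
This is continuous in $Q\succeq0$, and increasing in both $Q$ and $m$.

Fix $\varepsilon>0$. Call a matrix $W$ *$(m,\gamma)$-good* if $Q_W=U^\top P_WU$ satisfies
$$Q_W\succeq Q^*-\varepsilon I,\qquad \mathcal N_m(Q_W)\succeq\gamma(P_*-\varepsilon I).$$
This property survives when we increase $m$, decrease $\gamma>0$, or enlarge $col(W)$.

**Claim.** *For each $A$ of rank $j$, there are $\eta,m,\gamma>0$ and a scheme, started from $\widehat S$ and using at most $2(d-j)$ batches, such that for all admissible $(\widehat S,N)$,*
$$\mathbb P\big(|\widehat S-S|\le\eta\text{ and no output is }(m,\gamma)\text{-good}\big)\to0.$$

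We prove the claim by downward induction on $j$. The base case $j=d$ belongs to case (c).

*Case (c).* By Theorem 2 and Lemma 7, some run is calibrated at a matrix $Q\succeq Q^*-\varepsilon I/2$ with $col(Q)=V$.

Suppose that $\mathcal N_m(Q)u=0$ for all $m$. Then every tensor $\mathsf T_{hk}$ vanishes at $(u,r,\dots,r)$ for $r\in V$. Fix $t$ and $\tau\in\mathbb R^d$, and put $r=Q_t\tau\in V$. Under $\pi_{Q_t}$, shifting the independent Gaussian vectors $\omega$ and $z-\omega$ gives
$$\mathbb E\big[1\{y\in I_h\}\,e^{\tau^\top\omega-\tau^\top Q_t\tau/2}\,u^\top g_{Q_t}\big]
=\frac{d}{d\theta}\Big|_{0}\mathbb E\,\mathsf P(I_h\mid z+r+\theta u)
=\sum_{k\ge1}\frac{\mathsf T_{hk}(u,r,\dots,r)}{(k-1)!}=0.$$
By uniqueness of Laplace transforms, $u^\top g_{Q_t}=0$ for all $t$. Theorem 2 then gives $Q^*u=0$.

The kernels of $\mathcal N_m(Q)$ decrease with $m$ and so stabilize. It follows that $\mathcal N_m(Q)\succeq\gamma P_*$ for some $m$ and $\gamma>0$.

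Let $W$ be the result of the run, and let the columns of $E$ be a basis of $V$. Then
$$U^\top P_{WE}U\to QE(E^\top QE)^{-1}E^\top Q=Q.$$
By continuity and Lemma 6, a rational approximation of this run, started from $\widehat S$, has a good output when $\eta$ is small.

*Cases (a) and (b).* Take $\mathcal K$ from Theorem 3. For each $a\in\mathcal K$, the induction hypothesis applies to $[A,a]$ and gives a scheme with some tolerance $\eta_a$. Cover $\mathcal K$ by finitely many balls with centers $a_l$ and radii $\eta_{a_l}/2$. Apply Theorem 3 with $\eta'=\min_l\eta_{a_l}/4$, and decrease $\eta$ so that $\eta\le\eta'$. After this round, run each of the finitely many schemes from each $[\widehat S,\hat s]$.

Outside an event of vanishing probability, $|\widehat S-S|\le\eta$ implies that, for the selected $\hat s$ and some $l$,
$$\big|[\widehat S,\hat s]-U[A,a_l]-p^{-1/2}[N,N']\big|\le\eta_{a_l}.$$
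A union bound over $l$ completes the induction, using the largest $m$ and the smallest $\gamma$. This proves the claim.

*Combining the outputs.* The claim for $j=0$ gives a scheme that needs no side information. For large $p$, Algorithm 1 runs it to completion. Hence $T$ is $(m,\gamma)$-good with probability tending to one.

Condition on $T$, and put $\Theta=U^\top T$ and $m_p=\lfloor\log\log p\rfloor$. We have
$$\mathbb E[e^{\tau^\top T^\top x-|\tau|^2/2}\mid z]=e^{(\Theta\tau)^\top z-|\Theta\tau|^2/2},$$
so the mean of $\hat\mu_{hk}$ is $\Theta^\top\mathsf T_{hk}\Theta^{\otimes(k-1)}$. The population version of $\widehat\Xi$ is therefore
$$\Xi=\Theta^\top\mathcal N_{m_p}(\Theta\Theta^\top)\Theta,$$
which has rank at most $d$.

Each entry of $\mathrm{He}_k(T^\top x)$ has second moment at most $k!$. Since $D\le\log^2p$, we have $m_p^2D^{m_p}m_p!=p^{o(1)}$. Chebyshev's inequality with $\lfloor\sqrt p\rfloor$ observations gives $\|\widehat\Xi-\Xi\|\to0$.

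Let $\widehat P$ project onto the top $d$ eigenspace of $\widehat\Xi$. Then $\|(I-\widehat P)\Xi(I-\widehat P)\|\le2\|\widehat\Xi-\Xi\|$. Goodness gives $\Xi\succeq\gamma\Theta^\top P_*\Theta-\gamma\varepsilon I$. Thus, for a unit vector $u\in col(Q^*)$, we have $|(I-\widehat P)\Theta^\top u|^2\le\varepsilon+o_P(1)$, and
$$|P_{\widehat U}Uu|^2=|\widehat P\Theta^\top u|^2\ge u^\top Q^*u-2\varepsilon-o_P(1).$$

The algorithm does not depend on $\varepsilon$, so the first assertion follows. The second follows by summing over an eigenbasis of $col(Q^*)$. The running time is dominated by Step 1 of the algorithm. ∎

### B.2. Proof of Theorem 2

*The limiting fixed point.* Write $\mathcal H=col(I-Q_\infty)=\mathcal H_0\oplus K$, with $\mathcal H_0\subset V$. Inequalities "on $\mathcal H$" refer to quadratic forms restricted to $\mathcal H$. On this space put $\Gamma_\infty=(I-Q_\infty)^{-1}-I$. It vanishes on $K$ and is positive definite on $\mathcal H_0$. From
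$$u^\top(I+\Gamma_t)u=\sup_b\{2u^\top b-b^\top(I-Q_t)b\},$$
we see that $u^\top\Gamma_tu$ increases to $u^\top\Gamma_\infty u$ for $u\in\mathcal H$, and to infinity otherwise.

Realize the fields $\omega_t$ for $t\le\infty$, followed by $z$, as a Gaussian martingale with independent increments. Lemma 3 and martingale convergence give $u^\top g_{Q_t}\to u^\top g_{Q_\infty}$ in $L^2$ for $u\in\mathcal H$. Likewise $G_t\to G_\infty$ in $L^2$. Hence
$$\Gamma_\infty=\Lambda+\alpha_1F(Q_\infty)\ \text{ on }\mathcal H,\qquad \|L_\infty\|\le1.$$

*A barrier.* Let $\theta=\alpha/\alpha_1<1$ and $M=\sum_{k\ge0}\theta^kL_\infty^k(I)$. Then $M\succeq I$ on $K$, and $M-\theta L_\infty(M)=I$. For $\tau>0$, let $Q^\tau$ equal $Q_\infty$ on $V$ and $\Psi(\tau^2M)$ on $K$. On $\mathcal H$ it corresponds to $\Gamma^\tau=\Gamma_\infty+\tau^2M$.

The field for $Q^\tau$ carries the same information as the pair $(\omega_\infty,\xi_\tau)$, where $\xi_\tau=\tau M^{1/2}z_K+\zeta$ and $\zeta$ is independent standard normal noise. Recall that $\mathbb E[z_K\mid y,\omega_\infty]=0$. Lemma 4 gives, in $L^2$,
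$$(g_{Q^\tau})_{\mathcal H_0}=(g_{Q_\infty})_{\mathcal H_0}+O(\tau),$$
$$(g_{Q^\tau})_K=(I+\tau^2M)\big(\mathbb E[z_K\mid y,\omega_\infty,\xi_\tau]-\mathbb E[z_K\mid\xi_\tau]\big)=\tau G_\infty M^{1/2}\zeta+o(\tau).$$
Since $\zeta$ is independent of $(y,\omega_\infty)$, we obtain the block form on $\mathcal H_0\oplus K$
$$\Gamma^\tau-\alpha F(Q^\tau)=\begin{pmatrix}\Gamma_\infty-\alpha F(Q_\infty)+o(1)&o(\tau)\\ o(\tau)&\tau^2I+o(\tau^2)\end{pmatrix}.$$
The upper left block is at least $(1-\theta)\Gamma_\infty+o(1)$. So the whole matrix is positive definite for small $\tau$. For such $\tau$ and all small $\lambda$,
$$\lambda I+\alpha F(Q^\tau)\preceq\Gamma^\tau\quad\text{on }\mathcal H.$$

*Comparison.* Suppose that $Q\preceq Q^\tau$ and $Q\prec I$. By Lemma 3, the matrix $\Gamma=\lambda I+\alpha F(Q)$ satisfies $\Gamma\preceq\Gamma^\tau$ on $\mathcal H$. If $E$ is the inclusion of $\mathcal H$ in $\mathbb R^d$, this says that
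$$\|(I+\Gamma)^{1/2}E(I+\Gamma^\tau)^{-1/2}\|\le1.$$
Equivalently, $(I+\Gamma)^{-1}\succeq E(I+\Gamma^\tau)^{-1}E^\top=I-Q^\tau$, that is, $\Psi(\Gamma)\preceq Q^\tau$.

Since $\Psi(\lambda I)\preceq\Psi(\lambda I+\alpha F(0))$, all iterates of (2.1) with ratio $\alpha$ and side information $\lambda I$ lie below $Q^\tau$. Letting $\lambda\to0$ and then $\tau\to0$ proves $Q^*(\alpha)\preceq Q_\infty$.

Finally, suppose that $u^\top g_{Q_t}=0$ for all $t$. Then $u^\top\Gamma_tu$ is bounded, so $u\in\mathcal H$ and $u^\top g_{Q_\infty}=0$. Because $\Psi(\Gamma)\preceq\Gamma$, the comparison above gives
$$u^\top Q^*(\alpha)u\le\alpha\,u^\top F(Q^\tau)u.$$
The right side tends to zero with $\tau$. ∎

## C. Proof of Theorem 3.

We work on $\{|\widehat S-S|\le\eta\}$ and discard events of vanishing probability. Gram–Schmidt applied to $N$ gives a matrix $O$ with orthonormal columns such that $U^\top O=0$ and $|O-p^{-1/2}N|\to0$. Put $S^\circ=UA+O$, so that $|\widehat S-S^\circ|\le2\eta$.

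For a fresh observation, $S^{\circ\top}x=A^\top z+\zeta$, where $\zeta=O^\top x$ is standard normal and independent of $(z,y)$. Expectations below are over a fresh observation. Basic functions are Lipschitz in their second argument. Replacing $\widehat S$ by $S^\circ$ therefore changes $\mathbb E[e]$, $\mathbb E[e\,x]$ and $\mathbb E[e(xx^\top-I)]$ by $O(\eta)$, the last in operator norm.

In each case we first identify a vector $\mu$ satisfying
$$\mu\in col(U,O),\qquad |\mu|\le C,\qquad |U_K^\top\mu|\ge c_0>0,\tag{C.1}$$
with constants that do not depend on $\eta'$.

*Case (a).* Lemma 2 gives a basic function $e$ with $\mathbb E[e(y,A^\top z+\zeta)z_K]\ne0$. Skip Steps 2 and 3, and take $\mu=\mathbb E[e(y,S^{\circ\top}x)x]$.

*Case (b).* Take $c$ and $C_1$ from Lemma 1. By (A.1) and Lemma 2, there is a basic function $e$ such that
$$\Omega_K=\mathbb E[e(y,A^\top z+\zeta)(z_Kz_K^\top-I)]$$
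satisfies $c^\top\Omega_Kc\ne0$. Let $\Omega=\mathbb E[e(y,S^{\circ\top}x)(xx^\top-I)]$. Its range lies in $col(U,O)$, so its rank is at most $2d$. Since $\mathbb E[z_K\mid y,z_V,\zeta]=0$, we also have $\Omega U_K=U_K\Omega_K$.

Apply Lemma 1, taking $\eta\le\iota$. We write $\approx$ for equality up to $C\iota$, with $C$ independent of $\iota$.

Given the main sample and $\widehat S$, the summands of $\widehat\Omega$ are independent, and their quadratic forms are sub-exponential. They live in dimension $q=\operatorname{rank}\Pi\le\iota^2n'$. Bernstein's inequality and a net of the unit sphere (Vershynin, 2010) bound the deviation of $\widehat\Omega$ from its conditional mean by $C\sqrt{(q+\log p)/n'}$, with probability tending to one. Hence
$$\|\widehat\Omega-\Pi\Omega\Pi\|\le C\iota.$$

As $\Pi\Omega\Pi$ has rank at most $2d$, the vector $\Pi\Omega\Pi v_0$ lies within $C\iota$ of the eigenspace selected in Step 3. Its norm is at most $2C_1$. An $\iota$-net of a fixed ball in that space therefore contains some $v\approx\Pi\Omega\Pi v_0$. Select this $v$; the selection does not involve the next batch.

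Put $h=U_K\Omega_Kc$. By Lemma 1, the projection of $v_0$ onto $col(U,O)$ is $\approx U_Kc$, and $\Pi v_0\approx v_0$. Thus $v\approx\Pi h$, and
$$\langle\Pi h,v_0\rangle\approx\langle h,v_0\rangle\approx c^\top\Omega_Kc.$$
For small $\iota$, it follows that $|\Pi h|\ge|c^\top\Omega_Kc|/(2C_1)$. Moreover,
$$c^\top U_K^\top\Omega v=\langle h,v\rangle\approx|\Pi h|^2.$$
Fix $\iota$ small enough. Then $\mu=\Omega v$ satisfies (C.1).

*Recycling.* In both cases, choose $\sigma$ so large that $\hat\sigma\le\sigma$ with probability tending to one. Let $\mathcal L=col(U,\widehat S,v)$. Condition on everything before the batch used in Step 4, and on the variables $(y_i,P_{\mathcal L}x_i)$ in that batch.

The weights $\varphi_i$ are now fixed, while the vectors $(I-P_{\mathcal L})x_i$ remain independent with law $N(0,I-P_{\mathcal L})$. We complete their weighted sum by an independent Gaussian vector in $\mathcal L$, and combine it with the added noise $\xi$. Since $\mathcal L$ has bounded dimension, this gives
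$$r=\frac1{n'}\sum_i\varphi_iP_{\mathcal L}x_i-\bar e\,v+\frac{\sigma}{\sqrt{n'}}N'+o_P(1).$$
Here $N'$ is standard Gaussian and independent of all the conditioning variables. On the event $\hat\sigma>\sigma$, we let $N'$ be a fresh draw.

By Chebyshev's inequality, the first two terms together equal $\mu+O(\eta)+o_P(1)$. Write
$$\mu=Ua'+Ob'=U(a'-Ab')+S^\circ b'.$$
The vector $b'$ is bounded. Choose $b$ close to $b'$ from a sufficiently fine net, and put $a=(\sqrt\delta/\sigma)(a'-Ab')$. For $\eta$ small enough,
$$|\hat s-Ua-p^{-1/2}N'|\le\eta'.$$

Since $Ab'\in V$, (C.1) shows that $a$ lies in a fixed compact set disjoint from $V$. On the discarded events, define $a$ to be any point of that set. None of these objects depends on later batches, so the new pair is admissible. ∎

## D. Assisting lemmas.

**Lemma 2.** *Sliced functions are dense in $L^2$ of any law of $(y,b)$. Moreover, let $\phi(z)$ be square integrable with $\mathbb E[\phi\mid y,z_V]\ne0$, and let $\zeta$ be independent standard normal noise. Then $\mathbb E[\phi\,e(y,A^\top z+\zeta)]\ne0$ for some basic function $e$.*

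*Proof.* Both assertions follow from uniqueness of Fourier transforms, applied on each slice. For the second, note that
$$\mathbb E\big[\phi\,1\{y\in I_h\}e^{i\tau^\top(A^\top z+\zeta)}\big]=e^{-|\tau|^2/2}\,\mathbb E\big[\phi\,1\{y\in I_h\}e^{i(A\tau)^\top z}\big],$$
and that $A\tau$ ranges over $V$. ∎

**Lemma 3.** *Let $Q\preceq Q'\preceq I$, and couple the fields so that $\omega$, $\omega'-\omega$ and $z-\omega'$ are independent. For $u\in col(I-Q')$,*
$$u^\top g_Q=\mathbb E[u^\top g_{Q'}\mid y,\omega].$$
*In particular, $F(Q)\preceq F(Q')$ on $col(I-Q')$.*

*Proof.* Gaussian conditioning gives
$$\mathbb E[u^\top(I-Q')^+(z-\omega')\mid z,y,\omega]=u^\top(I-Q)^+(z-\omega).$$
Take expectations given $(y,\omega)$, and use that $\omega$ is independent of $(z,y)$ given $\omega'$. Jensen's inequality gives the last assertion. ∎

**Lemma 4.** *Under $\pi_Q$, let $\mathcal G=\sigma(y,\omega)$ and let $\phi$ be linear in $(z,\omega)$. Let $\xi_\tau=\tau Hz+\zeta$, with $H$ a fixed matrix and $\zeta$ independent standard normal noise. As $\tau\to0$,*
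$$\mathbb E[\phi\mid\mathcal G,\xi_\tau]=\mathbb E[\phi\mid\mathcal G]+\tau\operatorname{Cov}(\phi,z\mid\mathcal G)H^\top\zeta+o(\tau)\quad\text{in }L^2.$$

*Proof.* The left side is the average of $\phi(z',\omega)$ over $z'$ drawn from the law of $z$ given $\mathcal G$, reweighted by
$$\exp\big(\tau\zeta^\top Hz'+\tau^2(Hz)^\top Hz'-\tau^2|Hz'|^2/2\big).$$
Its derivative in $\tau$ is the reweighted covariance of $\phi$ with $\zeta^\top Hz'+2\tau(Hz)^\top Hz'-\tau|Hz'|^2$. This is almost surely continuous in $\tau$.

Reweighted moments of $z'$ are conditional moments of $z$. By Jensen's and Hölder's inequalities, the derivative is bounded in $L^4$ uniformly for $\tau\le1$. It is therefore continuous in $L^2$ at zero, and integration proves the lemma. ∎

Let $N$ be a standard Gaussian matrix with a fixed number of columns, independent of the main sample. A *run* is a finite recursion with fixed coefficient matrices:
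$$\begin{aligned}
W_t&=UC_t+p^{-1/2}NC_t'+\sum_{r<t}R_rC_{tr},&\qquad B_t&=XW_t-\sum_{r<t}\Phi_rC_{tr},\\
\Phi_t&=f_t(y,B_1,\dots,B_t),&\qquad R_t&=p^{-1}X^\top\Phi_t-\alpha_1\sum_{r\le t}W_r\,\mathbb E[\partial f_t/\partial b_r]^\top.
\end{aligned}\tag{D.1}$$
The functions $f_t$ act row by row. Initially they are sliced functions. They may then be products $G(y,b_r)b_t$, where $G$ is sliced and $B_r$ belongs to the initial part. Expectations refer to the limit law in the next lemma.

**Lemma 5 (state evolution).** *In a run, $U^\top W_t$ converges to a deterministic matrix $M_t$. The empirical law of the rows of $(XU,B_1,B_2,\dots)$, together with any finitely many slice indicators, converges in the quadratic Wasserstein distance. In the limit, $b_t=M_t^\top z+\tilde b_t$, where the $\tilde b_t$ are centered, jointly Gaussian and independent of $(z,y)$, with*
$$\mathbb E[\tilde b_r\tilde b_t^\top]=\lim W_r^\top(I-P_U)W_t.$$
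*Furthermore, $p^{-1/2}N^\top R_t\to0$, and*
$$U^\top R_t\to\alpha_1\Big(\mathbb E[zf_t^\top]-\sum_{r\le t}M_r\,\mathbb E[\partial f_t/\partial b_r]^\top\Big),\qquad R_r^\top(I-P_U)R_t\to\alpha_1\mathbb E[f_rf_t^\top].$$

*Proof.* For sliced functions, this is the state evolution theorem for matrix-valued AMP with Lipschitz functions (Javanmard and Montanari, 2013; for versions with memory, see Celentano, Montanari and Wu, 2020, and Gerbelot and Berthier, 2023). It is applied to the restriction of $X$ to $col(U)^\perp$, which is independent of $(XU,y)$. The $z_i$ and the slice indicators serve as side variables, so no regularity of $\mathsf P$ is used. Singular covariances are handled by adding vanishing independent noise, as in Berthier, Montanari and Nguyen (2020).

For product steps, replace $b_t$ by a smooth truncation at level $R$, which makes $f_t$ Lipschitz. As $R\to\infty$, the limiting parameters converge by dominated convergence. The untruncated steps are Lipschitz in $b_t$, since $G$ is bounded and its arguments are unchanged. Also $\|X\|\le C\sqrt p$ with probability tending to one. The difference between the two runs is thus controlled by the changes in the coefficients and by the empirical second moments of the truncated run's fields beyond level $R$. Both vanish as $p\to\infty$ and then $R\to\infty$. ∎

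**Lemma 6.** *Suppose that a run uses $U$ and $N$ only through $S$ and through an input $Y_0$ to the product steps. For each $\eta'>0$ there is $\eta>0$ with the following property. On an event of probability tending to one, changing all coefficients by at most $\eta$ and replacing $S$ by any matrix within distance $\eta$ changes every $W_t$ and $p^{-1/2}B_t$ by at most $\eta'$.*

*Proof.* Use induction on $t$, the bound $\|X\|\le C\sqrt p$, and the Lipschitz property of sliced functions. For a product step and any $R>0$,
$$|G(y,\hat\omega)\hat b-G(y,\omega)b|\le C|\hat b-b|+CR|\hat\omega-\omega|+C|b|1\{|b|>R\}.$$
By Lemma 5, the last term has small empirical second moment when $R$ is large. ∎

We say that a run is *calibrated at $Q$* if its last matrix satisfies $U^\top W\to Q$ and $W^\top W\to Q$. Its last field then has the limit law $\pi_Q$.

**Lemma 7.** *For each $t$, there are runs using only $S$ and sliced functions that are calibrated at matrices $Q$ arbitrarily close to $Q_t$, with $\Psi(\Lambda)\preceq Q\preceq Q_t$. Their intermediate steps are also calibrated at matrices below $Q_t$.*

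*Proof.* The matrix $SA^\top(I+\Lambda)^{-1}$ is calibrated at $Q_0$. Suppose that $W$ is calibrated at $Q\prec I$. Let $f$ be the projection of $g_Q$ onto the span $\mathcal E$ of finitely many basic functions, and put $F_{\mathcal E}(Q)=\mathbb E[ff^\top]$.

Gaussian integration by parts in $\omega-Qz$ gives
$$\mathbb E[zf^\top]-Q\,\mathbb E[\partial f/\partial\omega]^\top=\mathbb E[(I-Q)^{-1}(z-\omega)f^\top]=F_{\mathcal E}(Q).$$
Let $\Gamma=\Lambda+\alpha_1F_{\mathcal E}(Q)$. By Lemma 5, the matrix $SA^\top+R$ has limiting overlap $\Gamma$ with $U$ and limiting Gram matrix $\Gamma^2+\Gamma$. Hence $(SA^\top+R)(I+\Gamma)^{-1}$ is calibrated at $\Psi(\Gamma)$.

If $Q\preceq Q_t$, Lemma 3 gives $F_{\mathcal E}(Q)\preceq F(Q_t)$, and so $\Psi(\Gamma)\preceq Q_{t+1}$. By Lemma 2, we can make $F_{\mathcal E}(Q_t)$ arbitrarily close to $F(Q_t)$. If the chosen basic functions are linearly independent under $\pi_{Q_t}$, then $F_{\mathcal E}$ is continuous at $Q_t$. Choosing first $\mathcal E$ and then $Q$ completes the induction. ∎
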